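\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\MSO}{$\mathsf{MSO}$\xspace}
\newcommand{\MSOo}{$\mathsf{MSO}_1$\xspace}
\newcommand{\MSOt}{$\mathsf{MSO}_2$\xspace}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\pick}{\mathsf{pick}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}_{\geq 0}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of Courcelle's Theorem for Lipschitz Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm is Lipschitz continuous if its output moves only in proportion to a change in the input weights.
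Gima, Kumabe, and Yoshida (ESA'25) proved that, on graphs of bounded treewidth, every \MSOt optimization problem has a linear-time $(1\pm\varepsilon)$-approximation algorithm with a polylogarithmic Lipschitz constant.

We give a short proof of this theorem.
We run the usual exact dynamic program and change only the traceback, which now takes the first option whose value is within a random tolerance of the best.
The analysis consists of one union bound and two short inductions, and it is the same for maximization and minimization.
It also gives slightly more: the Lipschitz constant improves to $O(\varepsilon^{-1}\log^2 n)$, this bound holds under shared randomness, and the approximation guarantee holds in every run rather than in expectation.
The results for independent sets, planar graphs, and clique-width follow as corollaries.
\end{abstract}

\section{Introduction}

The Lipschitz constant of an algorithm, defined by Kumabe and Yoshida~\cite{KY23}, bounds how much weight in the output must be exchanged per unit of change in the input weights (see Section~\ref{sec:lipschitz}).
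Exact algorithms typically have no finite Lipschitz constant, because a tiny change can make a very different solution optimal.
Gima, Kumabe, and Yoshida~\cite{GKY25} showed that randomization and approximation remove this obstacle for all optimization problems covered by Courcelle's theorem~\cite{Courcelle90,ALS91}.
The purpose of this paper is to give a simpler proof of their result.

The setting is as follows.
We are given a graph $G=(V,E)$ with $n\geq 2$ vertices and treewidth $\tw$, weights $w\in\R^V$, and an \MSOt formula $\varphi(X)$ of length\footnote{In~\cite{GKY25}, $|\varphi|$ is the quantifier rank. The two conventions give the same theorem, since up to equivalence the number of formulas of a given rank is computably bounded.} $|\varphi|$.
A set $X\subseteq V$ is \emph{feasible} if $G\models\varphi(X)$, and we assume that one exists.
The \emph{\MSOt maximization} and \emph{minimization problems} ask for a feasible set of largest and smallest weight $w(X)=\sum_{v\in X}w_v$, respectively.
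We write $\opt$ for this weight and prove the following.

\begin{theorem}\label{thm:main}
There is a computable function $f$ such that, for every $\varepsilon\in(0,1]$, the \MSOt maximization and minimization problems each have a randomized algorithm that
\begin{itemize}
\itemsep=0pt
\item always outputs a feasible set $X$ with $(1-\varepsilon)\,\opt\leq w(X)\leq(1+\varepsilon)\,\opt$,
\item has Lipschitz constant at most $f(\tw,|\varphi|)\,\varepsilon^{-1}\log^2 n$, even under shared randomness, and
\item runs in time $f(\tw,|\varphi|)\,n$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} implies the main results of~\cite[Theorems~1 and~2]{GKY25}.
There, the approximation holds in expectation and the Lipschitz constant is $O((f(\tw,|\varphi|)+\log\varepsilon^{-1}+\log\log n)\varepsilon^{-1}\log^2 n)$.

Their refinements for the maximum weight independent set problem also follow, again without the terms $\log\varepsilon^{-1}$ and $\log\log n$.
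In the next three theorems, $\varepsilon\in(0,1]$, the approximation guarantees hold in every run, and the Lipschitz bounds hold under shared randomness.

\begin{theorem}\label{thm:is}
A maximum weight independent set can be $(1-\varepsilon)$-approximated in time $2^{O(\tw)}n$ with Lipschitz constant $O((\tw+1)\varepsilon^{-1}\log^2 n)$.
\end{theorem}

\begin{theorem}\label{thm:baker}
On planar graphs, a maximum weight independent set can be $(1-\varepsilon)$-approximated in time $2^{O(1/\varepsilon)}n$ with Lipschitz constant $O(\varepsilon^{-2}\log^2 n)$.
\end{theorem}

Finally, the version for clique-width $\cw$ needs no separate analysis, as it reduces to Theorem~\ref{thm:main} on trees.

\begin{theorem}\label{thm:cw}
The \MSOo maximization and minimization problems have $(1\pm\varepsilon)$-approximation algorithms with Lipschitz constant at most $f(\cw,|\varphi|)\,\varepsilon^{-1}\log^2 n$, for a computable $f$.
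For fixed $\cw$ and $\varphi$, they spend cubic time finding a clique-width expression, as does the algorithm of~\cite{GKY25}, and then time linear in its size.
\end{theorem}

\subsection{Technical Overview}

Consider one entry of a dynamic programming table, whose optimal value $m$ is the best of $p$ options.
Draw $\theta$ uniformly from $[0,\eta]$ and take the first option whose value is within $\theta m$ of $m$.
This loses a factor of at most $1\pm\eta$.

Now perturb the weights by a total of $\Delta$ and keep the same $\theta$.
The choice changes only if some option lies within $O(\Delta)$ of the threshold, which has probability $O(p\Delta/(\eta m))$.
In that case we discard the whole partial solution, at a cost of $O(m)$.
The two occurrences of $m$ cancel, so the expected cost is $O(p\Delta/\eta)$.
If the choice does not change, then both runs continue into the same subproblems, which divide the perturbation among themselves.
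A table with $h$ levels therefore has Lipschitz constant $O(hp/\eta)$.
A balanced tree decomposition gives $h=O(\log n)$, and $\eta=\varepsilon/(2h)$ gives Theorem~\ref{thm:main}.
Scanning the options in random order improves the factor $p$ to $O(\log p)$, which is what Theorems~\ref{thm:is} and~\ref{thm:baker} need.

\subsection{Related Work}

Lipschitz continuous algorithms were first designed one problem at a time~\cite{KY23,KY25}.
The meta-theorem is due to Gima, Kumabe, and Yoshida~\cite{GKY25}, and we know of no other proof of it.
We keep their plan: balance the decomposition, make a random near-optimal choice at each entry based on exact values, and charge a disagreement to the optimum of that entry.
Their choice is made by the exponential mechanism with a random temperature.
This requires tail bounds, a coupling of the temperatures, and a reduction to small changes of a single weight.
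It also requires a separate analysis for minimization, where the chosen option can be far heavier than the optimum.
A threshold never accepts such an option, and none of these steps is needed here.
We use no lemma of~\cite{GKY25}, and we do not revisit their lower bound for general graphs.

The selection rule is borrowed as well.
Random thresholds are a basic tool for replicable algorithms~\cite{ILPS22}, and Bun et al.~\cite{Bun23} learn finite classes by choosing a random hypothesis whose error is below a random threshold.
Combining a random threshold with a random order, at the price of a harmonic number, goes back to the random partitions of~\cite{CKR05,FRT04}.
For maximization, the resulting probabilities are essentially those of the piecewise linear soft-max of Epasto et al.~\cite{EMMZ20}, who bound its smoothness for a fixed additive tolerance using matrix norms.
The shortest path algorithm of~\cite{KY23} also recurses on random near-optimal choices.
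Our contribution is the observation that this rule, with a tolerance proportional to the optimum, reduces the meta-theorem to the argument above.

\subsection{Organization}

Section~\ref{sec:prelim} recalls two classical results and analyzes the selection rule (Lemma~\ref{lem:pick}).
Section~\ref{sec:main} proves Theorem~\ref{thm:main}.
Sections~\ref{sec:is},~\ref{sec:baker}, and~\ref{sec:cw} derive Theorems~\ref{thm:is},~\ref{thm:baker}, and~\ref{thm:cw}, respectively.

\section{Preliminaries}\label{sec:prelim}

Arithmetic on weights and sampling from a uniform distribution are counted as unit-cost operations.

\subsection{Tree Decomposition}

A \emph{tree decomposition} of $G$ is a rooted tree with a \emph{bag} $B_t\subseteq V$ at each node $t$, such that every edge lies in a bag and the nodes whose bags contain any given vertex form a nonempty subtree.
Its \emph{width} is $\max_t|B_t|-1$, and $\tw$ is the least possible width.
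It is \emph{binary} if every node has at most two children.
We denote its root by $\rho$.

Let $\tp(v)$ be the highest node whose bag contains $v$, and let $U_t=\{v:\tp(v)=t\}\subseteq B_t$.
Let $V_t$ be the union of the sets $U_s$ over the subtree rooted at $t$.
Thus $V_\rho=V$, and if $t$ has children $t_1,\dots,t_r$, then $V_t$ is the disjoint union of $U_t,V_{t_1},\dots,V_{t_r}$.
Korhonen's approximation algorithm followed by the balancing procedure of Bodlaender and Hagerup gives the following.

\begin{lemma}[\cite{Korhonen21,BH98}]\label{lem:balanced}
In time $2^{O(\tw)}n$, one can compute a binary tree decomposition of $G$ of width at most $6\,\tw+5$ and height $O(\log n)$.
\end{lemma}

\subsection{Monadic Second-Order Logic}

Formulas of \MSOt are built from equality, membership, and incidence, using Boolean connectives and quantifiers over vertices, edges, and sets of either.
Formulas of \MSOo use adjacency and quantify only over vertices and vertex sets.
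Both may test labels on the vertices.
We use the classical theorem of Courcelle in its automaton form, which involves neither weights nor randomness.

\begin{theorem}[\cite{Courcelle90,ALS91}]\label{thm:automaton}
There is a computable function $g$ with the following property.
Given an \MSOt formula $\varphi(X)$ and a binary tree decomposition of $G$ of width $k$ with $N$ nodes, one can compute in time $g(k,|\varphi|)N$ a set $Q$ of at most $g(k,|\varphi|)$ states, a subset $Q_{\mathrm{acc}}\subseteq Q$, and a map $\delta_t\colon 2^{U_t}\times Q^r\to Q$ for each node $t$ with children $t_1,\dots,t_r$, such that the states
\[
q_t(X):=\delta_t\bigl(X\cap U_t,\,q_{t_1}(X),\dots,q_{t_r}(X)\bigr)
\]
satisfy $G\models\varphi(X)\iff q_\rho(X)\in Q_{\mathrm{acc}}$ for all $X\subseteq V$.
\end{theorem}

We recall why the automaton runs on the given tree.
Color the vertices top-down with $k+1$ colors, so that the colors in each bag are distinct.
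Name a vertex $v$ by $\tp(v)$ and its color.
Name an edge $uv$ by the lower of $\tp(u)$ and $\tp(v)$, whose bag contains both ends, and by the colors of $u$ and $v$.
Label each node with the names used there and the labels of the named vertices.
For an edge named at $t$, its end of color $c$ is found at the nearest ancestor of $t$, possibly $t$ itself, that names a vertex of color $c$.
Hence incidence is \MSO-definable in the labeled tree, and sets of vertices or edges are bounded tuples of sets of nodes.
So $G\models\varphi(X)$ is an \MSO property of this tree, once the label of each $t$ is extended by the colors of $X\cap U_t$.
Such a property is effectively recognized by a deterministic bottom-up tree automaton~\cite{TW68,Doner70}, and $\delta_t$ is its transition at $t$.

\subsection{Lipschitz Continuity}\label{sec:lipschitz}

The distance between two weighted sets is
\[
d\bigl((X,w),(X',w')\bigr):=\sum_{v\in V}\bigl|w_v\cdot\mathbf{1}[v\in X]-w'_v\cdot\mathbf{1}[v\in X']\bigr|.
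\]
Following~\cite{KY23}, an algorithm has \emph{Lipschitz constant} at most $L$ on $G$ if, for all $w,w'\in\R^V$, its outputs $X$ on $w$ and $X'$ on $w'$ can be coupled so that $\E[d((X,w),(X',w'))]\leq L\|w-w'\|_1$.
The bound holds \emph{under shared randomness} if it is achieved by giving both runs the same random choices.
This is the only coupling we use.

We now define the selection rule.
Throughout, \emph{best} means largest for maximization and smallest for minimization.
Fix $\eta\in(0,1]$.
Draw $\theta$ uniformly from $[0,\eta]$ and, independently, a uniformly random order of $\{1,\dots,p\}$.
For $x\in\R^p$ with best coordinate $m$, let
\[
\pick(x):=\text{the first index $i$ in the order such that } |x_i-m|\leq\theta m.
\]
Such an index exists, since a best coordinate qualifies.
Write $H_p=\sum_{j=1}^p 1/j\leq 1+\ln p$.

\begin{lemma}\label{lem:pick}
Let $x,x'\in\R^p$ have best coordinates $m$ and $m'$, and suppose that $|x_i-x'_i|\leq\Delta$ for all $i$.
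If both calls use the same $\theta$ and the same order, then
\[
\max\{m,m'\}\cdot\Pr[\pick(x)\neq\pick(x')]\leq 6H_p\Delta/\eta.
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $m\geq m'$, and the case $m=0$ is trivial.
Put $s_i=|x_i-m|-\theta m$ and $s'_i=|x'_i-m'|-\theta m'$.
The two calls return the first index with $s_i\leq 0$ and the first index with $s'_i\leq 0$, respectively.
Since $|m-m'|\leq\Delta$ and $\theta\leq 1$, we have $|s_i-s'_i|\leq 3\Delta$.

Call $i$ a \emph{record} if $|x_i-m|<|x_j-m|$ for every $j$ that precedes $i$ in the order.
The first index $i$ with $s_i\leq 3\Delta$ is a record, and both calls reject all indices before it.
If $s_i\leq-3\Delta$, then both calls accept $i$.
Hence the calls can differ only if some record has $|s_i|\leq 3\Delta$.

The records do not depend on $\theta$.
For a fixed $i$, the condition $|s_i|\leq 3\Delta$ confines $\theta$ to an interval of length $6\Delta/m$, so it has probability at most $6\Delta/(\eta m)$.
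The $j$-th index in the order is a record with probability at most $1/j$, so the expected number of records is at most $H_p$.
A union bound over the records finishes the proof.
\end{proof}

\section{Lipschitz Continuous Algorithms for \texorpdfstring{\MSOt}{MSO2} Optimization Problems}\label{sec:main}

We first show that every dynamic program with few levels can be made Lipschitz continuous, and then apply this to the automaton of Theorem~\ref{thm:automaton}.

\subsection{Definitions}

\begin{definition}
A \emph{program} on $V$ is a finite set of \emph{entries}, one of which is the \emph{root}.
Each entry $a$ has a \emph{scope} $V_a\subseteq V$, a \emph{level} in $\{1,\dots,h\}$, and between $1$ and $p$ \emph{options}.
An option of $a$ is a tuple $(S,b_1,\dots,b_r)$ with $r\geq 0$, where $b_1,\dots,b_r$ are entries of smaller level and $S,V_{b_1},\dots,V_{b_r}$ are pairwise disjoint subsets of $V_a$.
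This option \emph{generates} the sets $S\cup X_1\cup\dots\cup X_r$ with $X_j\in\F_{b_j}$, and $\F_a$ is the family of all sets generated by the options of $a$.
The \emph{size} of the program is the total length of its options.
\end{definition}

By induction, $\F_a$ is a nonempty family of subsets of $V_a$.
Let $\opt_w(a)$ be the best weight of a set in $\F_a$.
By disjointness, the best weight of a set generated by the option $(S,b_1,\dots,b_r)$ is its \emph{value} $w(S)+\sum_j\opt_w(b_j)$, and $\opt_w(a)$ is the best value of an option of $a$.

Given a program and $\varepsilon\in(0,1]$, set $\eta=\varepsilon/(2h)$, so that
\begin{equation}\label{eq:eta}
(1-\eta)^h\geq 1-\varepsilon\qquad\text{and}\qquad(1+\eta)^h\leq e^{\varepsilon/2}\leq 1+\varepsilon\leq 2.
\end{equation}
The algorithm is the following.
\begin{enumerate}
\itemsep=0pt
\item Compute the values of all options exactly, level by level.
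\item At each entry $a$, apply $\pick$ to the values of its options, using fresh randomness.
\item Output $X_{\mathrm{root}}$, where $X_a:=S\cup X_{b_1}\cup\dots\cup X_{b_r}$ for the option $(S,b_1,\dots,b_r)$ picked at $a$.
\end{enumerate}
Step~3 is a single graph search from the root along the picked options.
The running time is therefore linear in the size of the program.

\subsection{Approximation Ratio}

\begin{lemma}\label{lem:approx}
For every entry $a$ of level $\ell$, we always have $X_a\in\F_a$ and
\[
(1-\eta)^\ell\,\opt_w(a)\leq w(X_a)\leq(1+\eta)^\ell\,\opt_w(a).
\]
\end{lemma}

\begin{proof}
Let the picked option be $(S,b_1,\dots,b_r)$, and let $y$ be its value.
By induction on $\ell$, we have $X_a\in\F_a$, and $w(X_a)=w(S)+\sum_j w(X_{b_j})$ lies between $(1-\eta)^{\ell-1}y$ and $(1+\eta)^{\ell-1}y$.
By the definition of $\pick$, the value $y$ lies between $(1-\eta)\,\opt_w(a)$ and $(1+\eta)\,\opt_w(a)$.
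\end{proof}

\subsection{Lipschitz Constant}

Run the algorithm on arbitrary $w,w'\in\R^V$ with the same randomness, obtaining sets $X_a$ and $X'_a$.
Write $D_a=d((X_a,w),(X'_a,w'))$, and write $\Delta(S)=\sum_{v\in S}|w_v-w'_v|$ for $S\subseteq V$.
Let $C=24H_p/\eta$.

\begin{lemma}\label{lem:lip}
For every entry $a$ of level $\ell$, we have $\E[D_a]\leq(1+C\ell)\,\Delta(V_a)$.
\end{lemma}

\begin{proof}
We use induction on $\ell$.
First consider the event that the two runs pick different options at $a$.
Let $M=\max\{\opt_w(a),\opt_{w'}(a)\}$.
Every subset of $V_a$ changes its weight by at most $\Delta(V_a)$, and hence so does the value of every option of $a$.
By Lemma~\ref{lem:pick}, $M$ times the probability of the event is at most $6H_p\Delta(V_a)/\eta$.
By Lemma~\ref{lem:approx} and~\eqref{eq:eta}, we always have $D_a\leq w(X_a)+w'(X'_a)\leq 4M$.
So this event contributes at most $C\Delta(V_a)$ to $\E[D_a]$.

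Now condition on both runs picking a given option $(S,b_1,\dots,b_r)$.
By disjointness, $D_a=\Delta(S)+\sum_j D_{b_j}$.
The values of the options are not random, so the condition involves only the randomness at $a$, whereas each $D_{b_j}$ involves only the randomness at smaller levels.
By induction, the conditional expectation of $D_a$ is thus at most
\[
\Delta(S)+\bigl(1+C(\ell-1)\bigr)\sum_j\Delta(V_{b_j})\leq\bigl(1+C(\ell-1)\bigr)\Delta(V_a).
\]
Adding the two contributions proves the lemma.
\end{proof}

\subsection{Putting Together}

Applying Lemmas~\ref{lem:approx} and~\ref{lem:lip} at the root and using~\eqref{eq:eta}, we obtain the following.

\begin{proposition}\label{prop:program}
Fix a program with $h$ levels and at most $p$ options per entry.
The algorithm runs in time linear in its size, always outputs a set in $\F_{\mathrm{root}}$ whose weight is within a factor $1\pm\varepsilon$ of the best, and has Lipschitz constant at most $1+48H_p\,h^2/\varepsilon$ under shared randomness.
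\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the decomposition of Lemma~\ref{lem:balanced}, let $k$ be its width, and apply Theorem~\ref{thm:automaton}.
We build a program bottom-up, without looking at the weights.
For a node $t$ with children $t_1,\dots,t_r$ and a state $q$, consider the tuples
\[
\bigl(S,(t_1,q_1),\dots,(t_r,q_r)\bigr)\qquad\text{with } S\subseteq U_t \text{ and } \delta_t(S,q_1,\dots,q_r)=q,
\]
where each $(t_j,q_j)$ is an entry that has already been created.
If there is such a tuple, create an entry $(t,q)$ with scope $V_t$ and with these tuples as its options.
Its level is one more than the height of the subtree at $t$.

The state $q_t(X)$ depends only on $X\cap V_t$.
By induction, the family $\{X\subseteq V_t:q_t(X)=q\}$ therefore equals $\F_{(t,q)}$ if the entry $(t,q)$ exists, and is empty otherwise.
Add a root entry with scope $V$ and one option $(\emptyset,(\rho,q))$ for each entry $(\rho,q)$ with $q\in Q_{\mathrm{acc}}$.
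Then $\F_{\mathrm{root}}$ is exactly the family of feasible sets.

This program has $h=O(\log n)$ and $p\leq 2^{k+1}|Q|^2$.
Its size and construction time are at most a computable function of $\tw$ and $|\varphi|$ times $n$.
Proposition~\ref{prop:program} gives the theorem, with Lipschitz constant $O((k+1+\log|Q|)\varepsilon^{-1}\log^2 n)$.
\end{proof}

\section{Special Case: Independent Set}\label{sec:is}

For a concrete problem, Proposition~\ref{prop:program} can be applied directly to the textbook dynamic program.

\begin{proof}[Proof of Theorem~\ref{thm:is}]
Take the decomposition of Lemma~\ref{lem:balanced}, and let $k$ be its width.
For each node $t$ and each independent set $I\subseteq B_t\setminus U_t$, create an entry $(t,I)$ with scope $V_t$.
For each $S\subseteq U_t$ such that $I\cup S$ is independent, give it the option
\[
\bigl(S,(t_1,I_1),\dots,(t_r,I_r)\bigr),\qquad\text{where } I_j=(I\cup S)\cap B_{t_j}
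\]
and $t_1,\dots,t_r$ are the children of $t$.
All neighbors of $V_{t_j}$ outside $V_{t_j}$ lie in $B_t\cap B_{t_j}=B_{t_j}\setminus U_{t_j}$.
By induction, $\F_{(t,I)}$ therefore consists of the sets $X\subseteq V_t$ for which $X\cup I$ is independent.
Take $(\rho,\emptyset)$ as the root.
The program has $h=O(\log n)$ and $p\leq 2^{k+1}$, and it is built in time $2^{O(\tw)}n$.
Since $H_p=O(\tw+1)$, Proposition~\ref{prop:program} completes the proof.
\end{proof}

\section{Baker's Technique}\label{sec:baker}

The choice of a shift in Baker's technique~\cite{Baker94} is just one more entry of the program.

\begin{proof}[Proof of Theorem~\ref{thm:baker}]
Let $z=\lceil 2/\varepsilon\rceil$, and run a breadth-first search in each component of the planar graph $G$.
For $0\leq j<z$, obtain $G_j$ by deleting the vertices whose depth is congruent to $j$ modulo $z$.
Each $G_j$ has treewidth $O(z)$~\cite{RS84,Baker94}.
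Every vertex is deleted for exactly one $j$, so some $G_j$ has an independent set of weight at least $(1-1/z)\,\opt\geq(1-\varepsilon/2)\,\opt$.

Build the program of Section~\ref{sec:is} for each $G_j$, and let $a_j$ be its root.
Add a new root with scope $V$ and options $(\emptyset,a_0),\dots,(\emptyset,a_{z-1})$.
The resulting program has $h=O(\log n)$, $p=2^{O(z)}$, and size $2^{O(z)}n$.
Proposition~\ref{prop:program} with accuracy $\varepsilon/2$ gives approximation ratio $(1-\varepsilon/2)^2\geq 1-\varepsilon$ and Lipschitz constant $O(z\varepsilon^{-1}\log^2 n)$.
\end{proof}

\section{Clique-Width}\label{sec:cw}

A \emph{clique-width expression} of width $k$ builds a graph from single vertices with colors in $\{1,\dots,k\}$.
Its operations take a disjoint union, rename a color, or add all edges between two color classes.
The clique-width $\cw$ is the least width of an expression for $G$.
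We use the standard interpretation of $G$ in the parse tree of such an expression~\cite{CE12}.

\begin{proof}[Proof of Theorem~\ref{thm:cw}]
Oum's algorithm~\cite{Oum08} finds an expression of width $k=2^{O(\cw)}$ in time $f_0(\cw)n^3$, for a computable $f_0$.
View its parse tree as a graph $T$, in which each node is labeled by its operation and the root is marked.
Then $T$ has $N\leq f_0(\cw)n^3$ nodes and treewidth $1$, and its leaves are the vertices of $G$.

The color that a leaf has at one of its ancestors is \MSO-definable in $T$: guess its color at each node of the path between them and check every step.
Two leaves are adjacent in $G$ exactly when some common ancestor adds the edges between their current colors.
Hence, from $k$ and $\varphi$ we can compute a formula $\psi(X)$ that holds in $T$ exactly when $X$ is a set of leaves and $G\models\varphi(X)$.

Give the inner nodes weight $0$ and apply Theorem~\ref{thm:main} to $T$ and $\psi$.
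The feasible sets, their weights, and the distances between them are unchanged.
The running time is linear in $N$, and $\log N=O(\log f_0(\cw)+\log n)$ gives the claimed Lipschitz constant.
\end{proof}

\end{document}
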